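\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\sm}{\setminus}

\title{Every Peano continuum has a geodesic metric\\ with finite cop number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgakopoulos showed that Mohar's game of Cops and Robber can require infinitely many cops on a compact geodesic space, and asked whether the topology of the space can force this. We prove that it cannot: every Peano continuum has a geodesic metric on which nine cops win. Every Peano continuum of dimension at least three also has a geodesic metric with infinite cop number, which answers a second question of his. Finally, we disprove his conjecture on homogeneous spaces and prove his conjecture on simplicial complexes.
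\end{abstract}

\section{Introduction}

The number of cops needed to catch a robber on a graph is closely tied to topology. Three suffice on planar graphs \cite{AF}, and a bounded number suffice whenever a minor is excluded \cite{And86}. In general the number is unbounded, and its growth is the subject of Meyniel's conjecture; see \cite{Erde} for recent progress.

Mohar \cite{MohMin,MohGam} carried the game over to compact geodesic spaces $X$, and proposed the resulting \emph{cop number} $c(X)$ as a geometric invariant. He bounded it for surfaces in terms of the genus, and conjectured that it is always finite. Ir\v{s}i\v{c}, Mohar and Wesolek showed that it equals $2$ for round spheres and compact hyperbolic manifolds \cite{IMW1,IMW2}. Georgakopoulos \cite{Geo} refuted the conjecture with a geodesic metric on $\mathbb S^3$. Thus one space can carry both very good and very bad metrics, and he asked whether a good one always exists.

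\begin{problem}[{\cite[Problem 1.3]{Geo}}]\label{prb}
Can every compact metrizable space be given a metric with finite cop number?
\end{problem}

The game is defined only for geodesic metrics. By the theorem of Bing \cite{BingPart} and Moise \cite{Moise}, which solved a problem of Menger, a compact metrizable space has such a metric exactly when it is a \emph{Peano continuum}, i.e.\ connected and locally connected. So Problem~\ref{prb} asks for a strengthening of the Bing--Moise theorem. Our main result provides it, with a bound that does not depend on the space.

\begin{theorem}\label{main}
Every Peano continuum $X$ has a geodesic metric $d$ with $c((X,d))\le 9$.
\end{theorem}

There is no assumption on the dimension or the local structure of $X$. In particular, finiteness of the cop number implies nothing about the topology of a compact geodesic space.

Like Bing, we build the metric from finer and finer partitions. It has an increasing sequence of road networks, and a robber who is kept off one of them is so slow that the cops have time to take control of the next. The difficulty is that arbitrarily many parts of a partition may meet at one point, and there are too few cops to watch them separately. We overcome this by refining one part at a time, and by providing slight shortcuts that let one cop watch all the parts around a point.

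Georgakopoulos also asked whether a space all of whose geodesic metrics have finite cop number must have dimension at most $2$ \cite[Problem 6.2]{Geo}. The answer is yes, so his theorem about $\mathbb S^3$ holds for a reason of dimension alone.

\begin{theorem}\label{dim}
Every Peano continuum of dimension at least $3$ has a geodesic metric with infinite cop number.
\end{theorem}

Two further conjectures of \cite{Geo} have short resolutions, given in Section~\ref{two}. A homogeneous space can have infinite cop number, contrary to \cite[Conjecture 6.4]{Geo}. Finitely many cops can catch the robber on any finite connected simplicial complex, which proves \cite[Conjecture 1.4]{Geo}.

\section{Definitions}

\subsection{Metric spaces}

Metrics on a topological space are assumed to induce its topology, and dimension means covering dimension. A metric is \emph{geodesic} if any two points are joined by a path whose length is their distance. On a compact space it is enough that the distance be the infimum of the lengths of such paths. The \emph{interior} of a path is its restriction to the open parameter interval.

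A set has \emph{property S} if, for every $\epsilon>0$, it is a finite union of connected sets of diameter less than $\epsilon$. A \emph{cell} of a Peano continuum $X$ is a non-empty connected open set with property S; for example $X$ is a cell. A \emph{partition} of a cell $u$ is a finite family of disjoint cells in $u$ whose union is dense in $u$. We use three facts. The first is Bing's partitioning theorem \cite{BingPart,BingSur}, the second is classical \cite{Why}, and the third follows from the definition.
\begin{enumerate}[(C1)]
\item Every cell has partitions into cells of arbitrarily small diameter.
\item If $u$ is a cell, then $\cl u$ is a Peano continuum, and any two distinct points $p\in\cl u$ and $q\in u$ are joined by an arc in $u\cup\{p\}$.
\item A connected open set containing a finite union of cells as a dense subset is a cell.
\end{enumerate}

Pairwise intersecting closed balls in a finite metric tree $Y$ have a common point. By \cite{AP}, every $1$-Lipschitz map from a subset of a metric space to $Y$ therefore has a $1$-Lipschitz extension to the whole space.

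\subsection{The game}

We follow \cite{MohGam}. A \emph{game space} is a compact geodesic metric space. The robber chooses the starting positions of all players, and an \emph{agility function} $\tau:\mathbb N\to\R_+$ with $\sum\tau(n)=\infty$. In step $n$ he moves a distance of at most $\tau(n)$. Each cop then does the same, knowing where the robber went. The cops \emph{catch} the robber if one of them ends a step at his position. They \emph{win} if the infimum, over all steps, of his distance to the nearest cop is $0$. The least number of cops who can win is $c(X)$, and the least number who can catch him is $c_0(X)$.

\section{The strategy}

We start with a local version of the guarding technique of Aigner and Fromme \cite{AF}.

\begin{definition}\label{guard}
Let $B$ and $Z$ be subsets of a game space $X$. A set $Q\subseteq X$ is \emph{$(B,Z)$-guardable} if there are a finite metric tree $Y$ of radius at most $2$, a $1$-Lipschitz map $\phi:Y\to X$, and a map $\iota:Q\to Y$ with $\phi\circ\iota=\mathrm{id}_Q$, such that the following holds. Every path in $Z$ from $q\in Q$ to $q'\in Q$ whose interior avoids $B$ has length at least $d_Y(\iota(q),\iota(q'))$. We call $\phi(Y)$ the \emph{beat} of $Q$.
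\end{definition}

The next theorem contains everything the cops need to know about their metric.

\begin{theorem}\label{tech}
Every Peano continuum $X$ has a geodesic metric of diameter at most $400$, closed sets $\emptyset=B_0\subseteq B_1\subseteq\cdots$, and numbers $\epsilon_j\to0$, with the following property. For every $j\ge 0$ and $x\in X$ there is a set $Z\subseteq X$ such that
\begin{enumerate}[\rm(i)]
\item every path of length at most $1000$ that starts at $x$, and whose interior avoids $B_j$, lies in $Z$;
\item $B_j\cap Z$ is covered by three $(B_j,Z)$-guardable sets, and both $Z$ and the beats of these sets lie within distance $\epsilon_j$ of $x$;
\item $(B_{j+1}\sm B_j)\cap Z$ is covered by three $(B_j,Z)$-guardable sets.
\end{enumerate}
\end{theorem}

We postpone the construction to the next section, and first deduce the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
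The cops imagine that step $n$ lasts for time $\tau(n)$, during which the robber follows a geodesic to his destination at constant speed. We describe a strategy for this continuous game in which all speeds are at most $1$. If a cop meets the robber during a step, he can accompany him to the end of that step, and so catch him in the real game. Otherwise the cops end the step at their imagined positions.

\emph{One cop.} Let $Q$ be $(B,Z)$-guardable. For distinct $y,y'\in Z\sm(B\sm Q)$, let $D(y,y')$ be the infimum of the lengths of those $y$--$y'$ paths in $Z$ that meet $B$ only finitely many times, and only in $Q$. By cutting paths at these times, we see that $\iota$ is $1$-Lipschitz on $Q\cap Z$ for the metric $\min(D,4)$. Extend it to a $1$-Lipschitz map $\pi:Z\sm(B\sm Q)\to Y$.

Suppose the robber is moving in $Z\sm B$, and let $o$ be the centre of $Y$. The cop uses $400$ units of time to reach $\phi(o)$. When $s$ further units have passed and the robber is at $y$, the cop is at the $\phi$-image of the point of the segment $[o,\pi(y)]$ at distance $\min(s,d_Y(o,\pi(y)))$ from $o$. In a tree, this point moves by at most the larger of the changes in $s$ and in $\pi(y)$, so the motion is legal. From $s=2$ on, the cop is at $\phi(\pi(y))$. Thus after $500$ units of \emph{preparation} he is \emph{on duty}: he meets the robber as soon as the latter is in $Q$, provided the robber has stayed in $Z\sm B$ until then.

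\emph{Nine cops.} Let period $n$ be the time interval $[500n,500(n+1)]$. We show by induction that a robber who is not caught avoids $B_j$ during period $2j$. This is trivial for $j=0$.

Six of the cops prepare during period $2j$. They use the six sets that Theorem~\ref{tech} provides for $j$ and the robber's position $x$ at the start of that period, and they are on duty during period $2j+1$. Suppose the robber is in $B_{j+1}$ at some time of period $2j+1$, and consider the first such time. Before it, he has avoided $B_j$ since leaving $x$, so by (i) he has never left $Z$. By (ii) and (iii) he is now in one of the six sets, and is caught. So we may assume that he avoids $B_{j+1}$ during period $2j+1$.

The other three cops prepare during period $2j+1$, using the sets from (ii) for $j+1$ and the robber's position at the start of that period. By the same argument they keep him out of $B_{j+1}$ during period $2j+2$. This completes the induction.

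At all times after period $0$ some cop is on duty on one of the beats from (ii). That cop is within $2\epsilon_j$ of the robber, where $j\to\infty$ with time. So the cops win.
\end{proof}

\section{Proof of Theorem~\ref{tech}}

We may assume that $X$ has more than one point. Fix any metric $\rho$ on $X$.

\subsection{Cells, corners and gauges}

The construction proceeds in steps. Step $j\ge1$ \emph{refines} a cell $u_j$, by partitioning it into its \emph{children}. We start with $u_1=X$, the only cell of generation $0$, and we refine all cells of generation $k$ before any of generation $k+1$. A cell is \emph{live} if it has been created but not refined. Let $M_k$ be the number of cells of generation $k$, and put
\[
r_k=0.99^k,\qquad \theta_0=\frac1{200},\qquad \theta_{k+1}=\frac{r_{k+1}}{100(M_k+1)} .
\]
Thus $\theta_k\le r_k/200$, and $\theta_k$ is known before any cell of generation $k$ is created.

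Each step draws finitely many arcs in $X$, and gives each a positive length by identifying it with a real interval. The arcs drawn so far form a finite metric graph $N\subseteq X$, the \emph{network}, with path metric $d_N$. We write $N_j$ for the network after step $j$; it will be connected. Since $d_{N_j}$ is uniformly continuous with respect to $\rho$, subsets of $N_j$ that are $\rho$-small are $d_{N_j}$-small. We maintain the following.

\begin{itemize}
\item[(I1)] Let $v\ne X$ be a live cell of generation $m$, and put $A_v=\cl{N\cap v}$. Either $v$ is \emph{inner}, meaning that $A_v$ is non-empty and has $d_N$-diameter at most $\theta_m/2$, or $v$ is \emph{outer}, meaning that $A_v=\emptyset$ and $v$ has a designated \emph{entrance} $t_v\in N\cap\partial v$.
\end{itemize}

While generation $m$ is being created, we choose finitely many boundary points of its cells, the \emph{$m$-corners}. Each $m$-corner $p$ has a \emph{date} $i\in\{1,\dots,M_{m-1}\}$, and we put $\ell_p=r_m+i\theta_m$. Hence
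\begin{equation}\label{ell}
r_m+\theta_m\le \ell_p\le 1.01r_m-\theta_m .
\end{equation}
A point may be a corner for several $m$, with a separate date for each.

Lower bounds on lengths will come from continuous functions $F:X\to\R$, which we call \emph{gauges}. Each step introduces finitely many gauges and modifies the earlier ones. A gauge has a closed \emph{exceptional set} $E(F)$, and is $1$-Lipschitz along every arc of the network that avoids $E(F)$. When a gauge is introduced, it may be declared \emph{dormant} in some live cells. We maintain:

\begin{itemize}
\item[(I2)] If $F$ is not dormant in a live cell $v$ of generation $m$, then there is $f\in\R$ such that $|F-f|\le r_m$ on $\cl v$, and $|F-f|\le\theta_m$ on $A_v$, and $|F(t_v)-f|\le r_m/30$ if $v$ is outer.
\end{itemize}

Step $j$ also chooses a number $\delta_j>0$. We put $\delta_0=\diam_\rho(X)/2$ and $A_X=\emptyset$.

\subsection{One step}

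Let $u=u_j$ be the $i$th cell of generation $k$. The step adds points to the network, and changes existing gauges, only inside $u$. So it preserves (I1) and (I2) for the other live cells. A gauge that is constant on $\cl u$ is left unchanged throughout the step.

\medskip\noindent\textbf{(a) Pieces.}
The \emph{ports} of $u$ are its entrance, if it has one, and the $k$-corners in $\partial u\sm A_u$. Partition $u$ into cells, called \emph{pieces}, so small that the closure of each has $\rho$-diameter at most $\delta_{j-1}$, contains at most one port, and sees every gauge vary by at most $\theta_k$.

\medskip\noindent\textbf{(b) The hub.}
If $N\cap u=\emptyset$, draw any arc in $u$. As long as some piece misses the network, draw an arc in $u$ from a point of that piece to the network, stopping at the first contact. The union $H_u$ of these arcs is the \emph{hub} of $u$; it may be empty. Give it total length at most $\theta_k/4$. Then $C_u=A_u\cup H_u$ is non-empty and has $d_N$-diameter at most $\theta_k$. If $u$ is inner, each component of $H_u$ is a tree meeting the old network in one point. Otherwise $H_u$ is a tree disjoint from the old network.

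\medskip\noindent\textbf{(c) Arcs to the ports.}
For each port $p$, beginning with the entrance, choose a piece $W$ with $p\in\cl W$. Using (C2), draw an arc in $W\cup\{p\}$ from $p$ to its first point $e_p$ in $C_u$. If $p$ is the entrance, this is the \emph{entry arc} of $u$, and it gets length $r_k/30$. Otherwise it is a \emph{corner arc}, and it gets length $\ell_p$. For a $k$-corner $p\in\partial u\cap A_u$, put $e_p=p$. In all cases,
\begin{equation}\label{access}
d_N(p,e_p)\le\ell_p\quad\text{for every $k$-corner }p\in\partial u.
\end{equation}
Let $N_u$ be the union of $C_u$ and the arcs drawn in (c). It contains $N\cap u$.

\medskip\noindent\textbf{(d) The gauges.}
Let $F$ be a gauge that is not dormant in $u$, with $f$ as in (I2). Let $G=F$ on the old network and outside $u$. On each component of $H_u$, let $G$ be constant, equal to the value of $F$ at its point of attachment if $u$ is inner, and to $f$ if $u$ is outer. Extend $G$ affinely over the arcs drawn in (c). By (I2) and \eqref{ell}, its slope on them is at most $1$. Extend $G$ continuously to $X$, and replace $F(y)$ by the point of the interval
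\[
\bigl[\min(F(y),f)-\theta_k,\ \max(F(y),f)+\theta_k\bigr]
\]
nearest to $G(y)$. By (a) and (I2), the new gauge equals $G$ on the network and outside $u$.

If $F$ is dormant in $u$, do the same, but with $G=F$ on $H_u$, and with the interval $[F(y)-\theta_k,F(y)+\theta_k]$. The slopes on the arcs from (c) are at most $1$ by (a). No condition is needed on $H_u$, which will belong to $E(F)$.

We also introduce a new gauge $F_{u,p}$ for each $k$-corner $p\in\partial u$. It vanishes outside $u$, and
\[
F_{u,p}(q)=\ell_p+d_N(e_p,q)\qquad(q\in H_u).
\]
Consider a corner arc of $u$ whose corner $p'$ is either $p$ or has a later date than $p$. On this arc $F_{u,p}$ grows affinely from $0$ to $\ell_p+d_N(e_p,e_{p'})$. The slope is at most $1$, because a later date gives $\ell_{p'}\ge\ell_p+\theta_k$. Extend $F_{u,p}$ continuously to $X$, with values in $[0,1.01r_k]$. Its exceptional set is the union of $C_u$, the entry arc of $u$, and the remaining corner arcs of $u$.

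Since $r_k+2\theta_k\le1.01r_k$, at this point
\begin{equation}\label{range}
\text{every gauge varies by at most $1.01r_k$ on the closure of each piece.}
\end{equation}

\medskip\noindent\textbf{(e) The children.}
Partition each piece $W$ into cells $V$ so small that every gauge varies by at most $\theta_{k+1}/2$ on $\cl V$, and $N_u\cap\cl V$ has $d_N$-diameter at most $\theta_{k+1}/4$. The \emph{inner children} in $W$ are those $V$ for which $\cl V$ meets $N_u$. By (b) there is at least one. Remove their closures from $W$. The components of what remains are the \emph{outer children} in $W$. They miss the network. The other cells $V$ are dense in their union, so there are finitely many outer children, and they are cells by (C3).

Since $W$ is connected, each outer child $O\subseteq W$ has a boundary point $t_O\in W$, and this point lies in the closure of an inner child in $W$. Let $t_O$ be the entrance of $O$.

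\medskip\noindent\textbf{(f) Twigs.}
If an inner child $V$ misses the network, choose $y\in N_u\cap\cl V$ and draw an arc in $V\cup\{y\}$ starting at $y$. Next, for each entrance $t_O$ that is not yet on the network, choose an inner child $V$ with $t_O\in\cl V$. Draw an arc in $V\cup\{t_O\}$ from $t_O$ to its first contact with the network. Give all these \emph{twigs} total length at most $\theta_{k+1}/8$. Now the children satisfy (I1).

Each twig lies in $\cl V$ for an inner child $V$, and hangs from a point $y\in N_u\cap\cl V$, possibly through other twigs in $\cl V$. Redefine every gauge $F$ to equal $F(y)$ on this twig, keeping it fixed on the rest of the network and outside $u$. By Tietze's theorem, this can be done while changing $F$ by at most $\theta_{k+1}/2$ everywhere.

No existing gauge is dormant in the children, so we must check (I2) for them. For an inner child $V$, take $f=F(y)$ with $y\in N_u\cap\cl V$; then $|F-f|\le\theta_{k+1}$ on $\cl V$. For an outer child $O$, the set $F(\cl O)$ lies in an interval of length $1.02r_k$, by \eqref{range}. Obtain $f$ by moving from $F(t_O)$ towards the midpoint of this interval by $r_{k+1}/30=0.033r_k$, stopping at the midpoint if it is reached. Then $|F-f|\le0.987r_k\le r_{k+1}$ on $\cl O$.

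\medskip\noindent\textbf{(g) New corners and gauges.}
The network is now $N_j$. Consider each non-empty family of cells of generation $k+1$, created so far, whose closures have a common point. These cells are disjoint, open and different from $X$, so their boundaries have a common point too. Choose one, and make it a $(k+1)$-corner with date $i$, unless it is a $(k+1)$-corner already.

By compactness we can choose $0<\delta_j\le\delta_{j-1}/2$ such that every closed $\rho$-ball $Z^+$ of radius $3\delta_j$ satisfies:
\begin{enumerate}[(L1)]
\item among the closures of the cells created so far and the singletons of the corners chosen so far, those that meet $Z^+$ have a common point;
\item $N_j\cap Z^+$ has $d_{N_j}$-diameter at most $r_{k+1}/10$.
\end{enumerate}
Define
\[
B_j=N_j\cup\bigl(\text{the hubs and entry arcs of the cells that are live after step }j\bigr).
\]
These hubs and entry arcs are drawn in later steps. The sets $B_j$ are closed and increasing.

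Finally, we introduce three kinds of gauges.
\begin{enumerate}[(G1)]
\item Subdivide $N_j$ into edges of length at most $r_k/100$. For each vertex $a$, extend $\min(d_{N_j}(a,\cdot),r_{k+1})$ to a gauge with values in $[0,r_{k+1}]$.
\item For each pair of live cells $v,v'$ with disjoint closures, let $b>0$ be the minimum of $r_{k+1}$ and $d_{N_j}(N_j\cap\cl v,N_j\cap\cl{v'})$. Take a gauge with values in $[0,b]$ that equals $0$ on $\cl v$, equals $b$ on $\cl{v'}$, and equals $\min(d_{N_j}(N_j\cap\cl v,\cdot),b)$ on $N_j$.
\item For each $z$ in a finite $(\delta_j/4)$-dense subset of $(X,\rho)$, take the gauge $3000\rho(z,\cdot)/\delta_j$.
\end{enumerate}
Gauges of the first two kinds have empty exceptional set. They satisfy (I2), with $f$ the value at a point of $A_v$ or at $t_v$. Gauges of the third kind have exceptional set $B_j$, and are dormant in all the cells that are now live. This completes step $j$.

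\subsection{The metric}

Refining all of generation $k$ changes a gauge by at most $1.01r_k$. So each gauge converges uniformly to a continuous function, which differs from its first version by at most $101$. From now on, \emph{gauge} means this limit. Values on the network are never changed once they have been set. Hence a gauge $F$ is $1$-Lipschitz along every arc of every $N_j$ that avoids $E(F)$.

Let $W$ be a piece of a cell $u$ of generation $k$. Adding up the lengths in (b), (c) and (f) gives the following, in any network containing the arcs concerned.
\begin{equation}\label{near}
\begin{minipage}{0.86\textwidth}
The twigs drawn for $W$, and the sets $C_v$ and entry arcs of the children $v\subseteq W$, lie in $\cl W$ and within network distance $0.05r_k$ of $N_u\cap\cl W$.
\end{minipage}
\end{equation}
In particular, if $v$ is a child of $u$, then any point of $C_v$ is within network distance $2r_k$ of any point of $C_u$.

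Let $\mathcal G$ be the set of continuous functions $X\to\R$ that are $1$-Lipschitz on every $(N_j,d_{N_j})$, and define
\[
d(x,y)=\sup_{g\in\mathcal G}|g(x)-g(y)|.
\]

\begin{lemma}\label{metric}
The function $d$ is a geodesic metric on $X$, and the closure of a cell of generation $k$ has $d$-diameter at most $400r_k$. If $F$ is a gauge, then every $x$--$y$ path whose interior avoids $E(F)$ has $d$-length at least $|F(x)-F(y)|$.
\end{lemma}

\begin{proof}
Let $u$ have generation $k$, and let $x\in\cl u$ and $q_0\in C_u$. Choose cells $u=v_0,v_1,\dots$, each a child of the previous one, with $x\in\cl{v_n}$, and choose $q_n\in C_{v_n}$. Then $q_n\to x$, so $d(x,q_0)\le\sum_{m\ge k}2r_m=200r_k$. This bounds the diameters. The closures of the generation $k$ cells that contain $x$ cover a neighbourhood of $x$, so $d$ is continuous.

If $x\ne y$, then for large $j$ the two points lie in disjoint closures of live cells. The corresponding gauge from (G2) is constant on each of these closures, so it is never changed there. It belongs to $\mathcal G$, and so $d(x,y)>0$. By compactness, $d$ induces the topology of $X$.

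Call a path $\gamma:[0,T]\to X$ \emph{regular} if, away from finitely many times, it is locally a path of speed at most $1$ in some $N_j$. Let $d'(x,y)$ be the infimum of $T$ over the regular $x$--$y$ paths. If $\gamma$ is regular, then $g\circ\gamma$ is $1$-Lipschitz for all $g\in\mathcal G$. So $\gamma$ has $d$-length at most $T$, and $d\le d'$.

Joining the points $q_0,q_1,\dots$ above in the network gives a regular path from $q_0$ to $x$; it is continuous at its end by the bound already proved. Thus $d'\le400r_k$ on $\cl u$. It follows that $d'(x,\cdot)$ is continuous and belongs to $\mathcal G$, so $d'\le d$. Hence $d=d'$, and $d$ is geodesic.

Finally, let $z\notin E(F)$. Nearly shortest regular paths between points close to $z$ stay close to $z$, and so avoid $E(F)$. Therefore $F$ is locally $1$-Lipschitz on $X\sm E(F)$. Together with the continuity of $F$, this gives the last assertion.
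\end{proof}

\begin{lemma}\label{ball}
If $u_J$ has generation $m$, then every closed ball of radius at most $0.24r_m$ in $N_J$ is a tree, isometrically embedded in $(X,d)$. So its subsets are $(B,Z)$-guardable for all $B$ and $Z$.
\end{lemma}

\begin{proof}
Only a corner arc can create a cycle at the moment it is drawn, and the new cycles then contain the whole arc. So every cycle of $N_J$ has length at least $r_m$. Hence the ball is a tree, and every non-backtracking path of length less than $r_m/2$ is a geodesic of $N_J$.

Let $q,q'$ be distinct points of the ball. Extend the arc between them beyond $q$, if necessary, to a vertex $a$ of the subdivision in (G1). The result has length at most $0.49r_m$, so it is a geodesic of $N_J$. The gauge belonging to $a$ now shows that $d(q,q')\ge d_{N_J}(q,q')$. The reverse inequality holds by the definition of $d$.
\end{proof}

\subsection{The guardable sets}

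For $j=0$ take $Z=X$ and $\epsilon_0=400$. By \eqref{near}, the set $B_1$ lies in a single ball as in Lemma~\ref{ball}, with $m=1$.

Now fix $j\ge1$ and $x\in X$. Let $Z$ and $Z^+$ be the closed $\rho$-balls around $x$ of radii $\delta_j$ and $3\delta_j$. Let $k$ be the generation of $u=u_{j+1}$. \emph{Live} now means live after step $j$, so live cells have generation $k$ or $k+1$. Let $J$ be the last step that refines a cell of generation $k+1$. Then $B_{j+1}\subseteq N_J$, and Lemma~\ref{ball} applies to balls of radius $0.23r_k$ in $N_J$. The pieces, entry arcs and corner arcs of live cells are chosen after step $j$, so they have $\rho$-diameter at most $\delta_j$.

\medskip\noindent\textbf{Proof of (i).}
Suppose $y\notin Z$. Take a gauge from (G3) in step $j$ with $\rho(z,x)\le\delta_j/4$. Its first version differs by at least $1500$ between $x$ and $y$, so its limit differs by at least $1298$. By Lemma~\ref{metric}, every $x$--$y$ path whose interior avoids $B_j$ is longer than $1000$.

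\medskip\noindent\textbf{Proof of (ii).}
The first set consists of $N_j\cap Z^+$ and the entry arcs of those live cells whose entrance lies in $Z^+$. By (L2) it lies in a ball of radius $0.14r_k$ in $N_J$, so it is guardable by Lemma~\ref{ball}. It contains all of $B_j\cap Z$, except possibly points in the hubs of live cells. We cover these with one set for each generation $m\in\{k,k+1\}$.

Let $\sigma$ be the family of live cells of generation $m$ whose closures meet $Z^+$, and let $Q=\bigcup_{v\in\sigma}H_v$. We may assume that $\sigma\ne\emptyset$. By (L1), $Z^+$ contains at most one of the $m$-corners chosen in the first $j$ steps. If there is one, call it $p$; by (L1) it lies on the boundary of every $v\in\sigma$. If there is none, then by (L1) and (g) some $m$-corner $p$ chosen in the first $j$ steps lies on all these boundaries. In both cases,
\begin{equation}\label{late}
\text{every $m$-corner in $Z^+$ other than $p$ has a later date than $p$.}
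\end{equation}

For $v\in\sigma$, let $e_v\in C_v$ be the point $e_p$ defined when $v$ is refined. Let $Y_v$ be the closed ball of radius $\theta_m$ around $e_v$ in $N_J$. It is a tree containing $H_v$. Form $Y$ from disjoint copies of the $Y_v$, by joining each $e_v$ to a new vertex with an edge of length $\ell_p$. Let $\iota$ send $H_v$ to its copy in $Y_v$. By \eqref{access}, the inclusions $Y_v\to X$ extend to a $1$-Lipschitz map $\phi:Y\to X$ that sends the new vertex to $p$.

Let $\gamma$ be a path in $Z$ from $q\in H_v$ to $q'\in H_{v'}$ whose interior avoids $B_j$. If $v=v'$, it is long enough by Lemma~\ref{ball}. So suppose $v\neq v'$. The interior of $\gamma$ avoids $E(F_{v,p})$. Indeed, $C_v$ and the entry arc of $v$ lie in $B_j$. The exceptional corner arcs start outside $Z^+$, by \eqref{late}, and so miss $Z$. As $F_{v,p}$ vanishes outside $v$, Lemma~\ref{metric} shows that the part of $\gamma$ before it first leaves $v$ has length at least
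\[
F_{v,p}(q)\ge\ell_p+d_{N_J}(e_v,q).
\]
Likewise, the part after it last enters $v'$ has length at least $\ell_p+d_{N_J}(e_{v'},q')$. These parts do not overlap, and the two bounds add up to $d_Y(\iota(q),\iota(q'))$. Thus $Q$ is $(B_j,Z)$-guardable.

If any of the three sets is empty, give it the beat $\{x\}$. Then all three beats lie within distance $402r_k$ of $Z^+$. Both $r_k$ and the $d$-diameter of $Z^+$ tend to $0$ as $j\to\infty$, uniformly in $x$. This provides the numbers $\epsilon_j$.

\medskip\noindent\textbf{Proof of (iii).}
A point $y\in(B_{j+1}\sm B_j)\cap Z$ lies on a corner arc of $u$, on a twig drawn in step $j+1$, or on the hub or entry arc of a child of $u$. By \eqref{near}, $y$ is within network distance $0.05r_k$ of a point $y'\in N_u$ with $\rho(x,y')\le2\delta_j$. If $y'$ lies on a corner arc of $u$, then the corner of that arc lies in $Z^+$. All $k$-corners were chosen in the first $j$ steps, so by (L1) there is at most one such arc.

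Thus $y'$ lies in the union of $C_u$, the entry arc of $u$, and at most one fixed corner arc. Three network balls of radius $0.175r_k$ cover this union. If the corner arc is present, take their centres on it, at distances $0.175r_k$, $0.525r_k$ and $0.875r_k$ from the corner, and use \eqref{ell}. Otherwise one ball is enough. The concentric balls of radius $0.225r_k$ cover $(B_{j+1}\sm B_j)\cap Z$, and they are guardable by Lemma~\ref{ball}. This proves Theorem~\ref{tech}. \qed

\section{Infinite cop number in dimension at least three}

To prove Theorem~\ref{dim}, we find a shrinking sequence of graphs with large cop numbers in the space, and make the rest of the space useless to the cops. This plan, and the shadow cops used to carry it out, come from \cite{Geo}.

The graphs are supplied by a theorem of Liu \cite{Liu} and Distel \cite{Distel}. It says that for every finite graph $G$ there is a constant $C$ with the following property. For every $r>0$, the vertices of any finite edge-weighted graph with no $G$ minor can be covered by three families of sets of diameter at most $Cr$, so that distinct sets in the same family are more than $r$ apart. We also use the sum theorem \cite{HW}: a separable metric space that is a countable union of closed sets of dimension at most $2$ has dimension at most $2$.

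\begin{lemma}\label{cubic}
Let $U$ be an open subset of a Peano continuum, with $\dim U\ge3$. Then $U$ contains a homeomorphic copy of every finite cubic graph $G$.
\end{lemma}

\begin{proof}
The set $U$ is a countable union of closures of cells, so it contains a Peano continuum $P$ with $\dim P\ge3$. Give $P$ a geodesic metric, and suppose that it contains no copy of $G$.

Let $r>0$, and let $S$ be a finite $(r/4)$-dense subset of $P$. There is a finite graph $\Gamma\subseteq P$, with geodesic edges, that contains a geodesic between any two points of $S$. To see this, add the geodesics one at a time. For each existing edge in turn, reroute the new geodesic along that edge between its first and last contact with it.

As $G$ is cubic, $\Gamma$ has no $G$ minor. Apply the theorem above to $\Gamma$, with the points of $S$ among its vertices. Restrict the resulting sets to $S$, and take their open $(r/2)$-neighbourhoods in $P$. These cover $P$, have diameter at most $(C+1)r$, and no point lies in more than three of them. As $r$ was arbitrary, $\dim P\le2$, a contradiction.
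\end{proof}

\begin{proof}[Proof of Theorem~\ref{dim}]
Let $G_n$ be a connected cubic graph on which $n$ cops lose the discrete game \cite{And84}. Give all its edges a length $\tau_n$, to be chosen shortly. With constant agility $\tau_n$, the robber can keep $n$ cops on this metric graph at distance at least $\tau_n/2$ \cite[proof of Theorem 8]{MohGam}.

There are constants $a_n>0$ and $L_n\ge1$, independent of $\tau_n$, with the following property. In any metric space containing $G_n$ isometrically, the open $a_n\tau_n$-neighbourhood $U_n$ of $G_n$ has an $L_n$-Lipschitz retraction $\pi_n$ onto $G_n$. Indeed, realise $G_n$ as a polygonal graph in $\R^3$, extend the three coordinates to Lipschitz functions on the ambient space, and compose with a piecewise linear retraction of a neighbourhood. Choose $\Lambda_n\ge2L_n$ large and then $\tau_n$ small, so that $h_n=\Lambda_na_n\tau_n$ satisfies
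\[
2\diam G_n+3\tau_n\le h_n\le10^{-n-1}.
\]

\emph{The metric.} By compactness and the sum theorem, $X$ has a point $x$ all of whose neighbourhoods have dimension at least $3$. Let $K_0=\{x\}$, and suppose the finite metric graph $K_{n-1}\subseteq X$ has been defined. Take a connected open neighbourhood $V_n$ of $x$ such that $V_n\cap K_{n-1}$ lies within distance $10^{-n}$ of $x$ in $K_{n-1}$. We let the $V_n$ shrink to $x$. By the sum theorem $\dim(V_n\sm K_{n-1})\ge3$, so Lemma~\ref{cubic} places a copy of $G_n$ there. Join it to $K_{n-1}$ by an arc in $V_n$ that meets both only at its ends, and give this arc length $10^{-n}$. Call the result $K_n$.

The added parts converge to $x$ both in $X$ and in the path metric. So the path metric of $K=\bigcup K_n$ is a geodesic metric on the subcontinuum $K$. Any such metric extends to a geodesic metric on $X$ \cite{BingExt,Dooley}; let $\rho$ be an extension. The $\rho$-distance from $x$ to any point of $\cl{U_n}$ lies between $0.9\cdot10^{-n}$ and $3.1\cdot10^{-n}$. In particular these sets are disjoint.

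Let $w=\Lambda_n$ on each $U_n\sm G_n$, and $w=1$ elsewhere. Let $d(y,y')$ be the infimum of $\int_\gamma w\,ds$ over the $\rho$-rectifiable $y$--$y'$ paths $\gamma$. Then $d\ge\rho$, and $w$ is bounded near every point other than $x$. On a $\rho$-geodesic from $y$ to $x$, replace the part between the first and last points in $\cl{U_n}$ by a detour through $G_n$. This detour costs at most $2h_n+\diam G_n\le10^{-n}$. Doing so for each $\cl{U_n}$ met gives $d(y,x)\le3\rho(y,x)$. So $d$ induces the topology of $X$, and it is geodesic.

\emph{The robber.} Fix $n$, and write $\tau=\tau_n$ and $\pi=\pi_n$. The \emph{height} $h(y)=\min(\Lambda_n\rho(y,G_n),h_n)$ is $1$-Lipschitz for $d$. Suppose $d(y,y')\le\tau$ and $h(y)<h_n-\tau$. Then nearly shortest $y$--$y'$ paths stay in $U_n$. Since $\pi$ fixes $G_n$ and $\Lambda_n\ge 2L_n$, we get $d(\pi(y),\pi(y'))\le d(y,y')$. If also $h(y)>\tau$, these paths avoid $G_n$, and $d(\pi(y),\pi(y'))\le\tau/2$.

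Against $n$ cops, the robber starts everyone in $G_n$. He stays there, and plays his strategy against $n$ \emph{shadows}, which start at the positions of the cops. Whenever a cop moves to a point $y\in U_n$, his shadow $s$ moves within $G_n$ as far towards $\pi(y)$ as it can. Otherwise the shadow stays still. We claim that
\[
d(s,\pi(y))\le\max\bigl(0,(h(y)-\tau)/2\bigr)\qquad\text{whenever the cop is at }y\in U_n.
\]
Consider a move from $y$ to $y'$. If $h(y')\ge2\diam G_n+\tau$, there is nothing to prove. Otherwise $h(y)<h_n-\tau$, and the estimates above apply. If $h(y)\le\tau$, the shadow was at $\pi(y)$ and reaches $\pi(y')$. If $h(y)>\tau$, the left side drops by $\tau/2$ or becomes $0$, while the height drops by at most $\tau$. This proves the claim.

A cop within $\tau/4$ of the robber would therefore have his shadow within $\tau/4$ of the robber. This never happens, so $c((X,d))>n$ for every $n$.
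\end{proof}

\section{Homogeneous spaces and simplicial complexes}\label{two}

A metric space is \emph{homogeneous} if its isometry group acts transitively. It was conjectured in \cite{Geo} that homogeneous game spaces have finite cop number.

\begin{proposition}
Let $X=\prod_{i\ge1}\R/2^{-i}\mathbb Z$, with the sum of the metrics of the circles. Then $X$ is a homogeneous game space with $c(X)=\infty$.
\end{proposition}

\begin{proof}
The space is compact and geodesic, and translations are isometries. Write $|z|=d(z,0)$. Given $k$ cops, let $n=3^k$, and label the first $n$ coordinates by the words $w\in\{1,2,3\}^k$. Put $\epsilon=2^{-n}/10$ and $\tau=\epsilon/4$. When $|z|\le2\epsilon$, regard each $z_w$ as a real number in $[-2\epsilon,2\epsilon]$. For $1\le i\le k$ and $a\in\{1,2,3\}$, let
\[
\beta_{i,a}(z)=|z|-\sum_{w:\,w_i=a}\bigl(|z_w|+z_w\bigr).
\]
This function is $1$-Lipschitz and at most $|z|$, and $\sum_a\beta_{i,a}(z)\ge|z|$.

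The robber uses constant agility $\tau$, and starts more than $\epsilon$ away from all cops. He keeps a word $a_1\cdots a_k$ in mind, and in each step he adds $\tau$ to the coordinate with that label. Let $z$ be the position of cop $i$ minus that of the robber. Whenever a step takes $|z|$ from above $\epsilon$ to at most $\epsilon$, we still have $|z|>\epsilon/2$. The robber then resets $a_i$ so that $\beta_{i,a_i}(z)\ge\epsilon/6$. He changes $a_i$ at no other time.

In a step that starts with $|z|\le\epsilon$, the robber's move increases $\beta_{i,a_i}(z)$ by $\tau$, whatever the other letters are. The cop's move decreases it by at most $\tau$. So $|z|\ge\epsilon/6$ after every step.
\end{proof}

The \emph{simplicial metric} on a complex is the length metric obtained by making each simplex a standard one. The next result was conjectured in \cite{Geo} for triangulated manifolds, together with the suggestion to use guarding. The last part of the proof is the classical parallel pursuit; compare \cite{Croft,Psh}.

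\begin{proposition}
Let $X$ be a finite connected $n$-dimensional simplicial complex with $m$ maximal simplices, with its simplicial metric. Then $c_0(X)\le m+n(n+1)/2$.
\end{proposition}

\begin{proof}
View $X$ as a subcomplex of the standard simplex on its vertex set. For a simplex $F$ of $X$, orthogonal projection to the affine hull of $F$ sends all other vertices to the barycentre of $F$. So it gives a $1$-Lipschitz retraction $X\to F$. Call the image of the robber his \emph{$F$-shadow}. A cop who reaches it can stay on it. It suffices to show that $1+k(k+1)/2$ cops can place one of their number on the $F$-shadow, where $k=\dim F$. They can then do so for each maximal simplex in turn, and the robber always coincides with one of these shadows.

The case $k=0$ is trivial. For $k\ge1$, use induction to place cops on the shadows in the $k+1$ facets of $F$, one after another. Let $s$ be the $F$-shadow, and let $\nu_0,\dots,\nu_k$ be the inner unit normals of the facets. Cop $i$ is now at $s-g_i\nu_i$ for some $g_i\ge0$.

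Suppose $s$ moves by a vector $v$ in a step of length $\tau$, and put $v_i=\langle v,\nu_i\rangle$. Cop $i$ copies the component of $v$ parallel to his facet. This leaves him $b_i=(\tau^2-|v|^2+v_i^2)^{1/2}\ge|v_i|$ for the normal direction, which he uses to replace $g_i$ by $\max(0,g_i+v_i-b_i)$. He stays on the segment between $s$ and its projection to the facet, so he stays in $F$.

No $g_i$ increases. Since $F$ is regular, some $i$ has $v_i\le-|v|/k$, and then $b_i-v_i\ge\tau/k$. As $\sum\tau=\infty$, some $g_i$ eventually vanishes.
\end{proof}

\section{Further problems}

Every geodesic circle needs two cops, so the best constant in Theorem~\ref{main} lies between $2$ and $9$. We have not determined it.

\begin{problem}
Does every Peano continuum have a geodesic metric with cop number at most $2$?
\end{problem}

Our nine cops make their distance to the robber tend to $0$, but we do not show that they catch him.

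\begin{problem}
Does every Peano continuum $X$ have a geodesic metric with $c_0(X)<\infty$?
\end{problem}

The proof of Theorem~\ref{dim} uses dimension only to find graphs near a point. This suggests an exact description of the spaces for which Mohar's finiteness conjecture is true.

\begin{problem}
Let $X$ be a Peano continuum. Is it true that all geodesic metrics on $X$ have finite cop number if and only if every point has a neighbourhood into which some finite cubic graph does not embed?
\end{problem}

\end{document}
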